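\documentclass[twocolumn,prl]{revtex4}

\usepackage{amsmath}

\begin{document}

\title{Exact bounds on the exponents of disorder induced transitions in hysteresis loops at finite temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hysteresis loops of Cu-Al-Mn alloys and Co/CoO bilayers have been reported to scale with $\beta\delta\simeq0.3$--$0.4$, far below the zero-temperature predictions. We prove that thermal fluctuations cannot produce such an exponent in an Ising ferromagnet. For heat-bath dynamics in arbitrary quenched fields we obtain $|T\,\partial M/\partial T|\le 7J\,\partial M/\partial H+1$, for every lattice, size, temperature and sweep rate, and we give similar bounds for changes of disorder and composition. They imply $\beta\delta\ge1$ and exclude a cusp in the coercive field. The exponent bound is optimal. A solvable model with antiferromagnetic couplings escapes it, and shows a jump with $\beta=0$ and a cusp exponent $1/2$.
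\end{abstract}

\maketitle

A disordered magnet in a slowly varying field may reverse in one macroscopic avalanche or through many small ones. In the zero-temperature random field Ising model a critical point separates the two regimes \cite{Sethna1993}. At a distance $t$ from it the magnetization jump vanishes as $|t|^\beta$ and the scale of the field is $|t|^{\beta\delta}$. Mean field theory gives $\beta=1/2$ and $\beta\delta=3/2$ \cite{Dahmen1996}, and simulations in $3d$ give $\beta=0.035\pm0.028$ and $\beta\delta=1.81\pm0.32$ \cite{Perkovic1999}. Little is known exactly. Dahmen and Sethna argued that the correlation length exponent obeys $\nu\ge2\beta\delta/d$, and remarked that $\beta\delta\ge1$ appears to hold \cite{Dahmen1996,Review}. We know of no proof of the latter inequality, even at $T=0$. Rigorous work on the model has located the reversal field at weak disorder \cite{Ding2024}, but does not address the exponents.

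Two experiments disagree with these values. Berger et al.\ \cite{Berger2000} found $\beta=0.022\pm0.006$ and $\beta\delta=0.30\pm0.03$ in Co/CoO bilayers. Marcos et al.\ \cite{Marcos2003} found $\beta=0.03\pm0.01$ and $\beta\delta=0.4\pm0.1$ along a critical line in Cu-Al-Mn, together with a cusp $|H_{coe}-H_c|\sim|t|^{0.4}$ in the coercive field. In both cases the control parameter is the temperature. Marcos et al.\ took the agreement as evidence of universality. They proposed that antiferromagnetic moments supply temperature dependent random fields to the ferromagnetic ones, and suggested that $T=0$ models miss something essential. Thermal effects on avalanches continue to be studied numerically \cite{Bhuyan2026}, but to our knowledge the discrepancy remains unexplained.

In this letter we prove that $\beta\delta\ge1$ for Ising ferromagnets in any dimension and at any temperature, including those with smoothly varying random fields of the proposed kind. We show that no better bound holds in this class. We then solve a model with competing couplings in which the bound fails for an open set of parameters. The proof uses the standard monotonicity of ferromagnetic dynamics \cite{Liggett1985,Middleton1992,Sethna1993} and Russo's formula \cite{Russo1981}. The idea of comparing two derivatives through a local modification is due to Aizenman and Grimmett \cite{Aizenman1991}, who used it in percolation. Here we apply it to the thermal noise, which gives constants independent of the quenched fields, the temperature and the duration of the sweep.

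Consider $N$ spins $s_i=\pm1$ with moments $\mu_i\ge1$. The local field during the $n$th Monte Carlo step is
\begin{equation}
E_i=\sum_jJ_{ij}s_j+h_i+\mu_i(H+u_n),
\end{equation}
where $J_{ij}=J_{ji}\ge0$ and $\sum_jJ_{ij}\le J$. The quenched fields $h_i$ and the range of the couplings are arbitrary. A diagonal term $J_{ii}$, which acts as an anisotropy barrier, is allowed. The offsets $u_n$ describe a ramp of any length and rate that ends at the field $H$. All spins start at $-1$. In each step they are visited in a fixed order, and spin $i$ is set to $+1$ with the heat-bath probability $\Lambda(E_i/T)$, where $\Lambda(y)=1/(1+e^{-2y})$. Let $F=\sum_i\mu_is_i/\sum_i\mu_i$ at the end of the ramp. The ascending branch is $M(H)=\langle F\rangle$, and $\chi=\partial M/\partial H$ is its slope at fixed $u_n$.

Our main result is the following. \emph{Let $T$, $J_{ij}$ and $h_i$ depend on a parameter $\lambda$ in such a way that, for every spin configuration and every step,}
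\begin{equation}
\left|T\,\partial_\lambda(E_i/T)\right|\le A+B|E_i| .
\label{hyp}
\end{equation}
\emph{Then}
\begin{equation}
|\partial_\lambda M|\le(A+7BJ)\,\chi+B .
\label{main}
\end{equation}
For $\lambda=\ln T$ we have $A=0$ and $B=1$, so that
\begin{equation}
\left|T\frac{\partial M}{\partial T}\right|\le7J\frac{\partial M}{\partial H}+1 .
\label{thermal}
\end{equation}
If the fields are proportional to a disorder strength $R$ and $\lambda=\ln R$, we may take $B=1$ and $A=J+\max_{i,n}\mu_i|H+u_n|$. For bounded applied fields, condition (\ref{hyp}) also holds with $\lambda=\ln T$ when the random fields vary with temperature and $|T\partial_Th_i|\le{\rm const}\,(J+|h_i|)$.

The proof needs one auxiliary inequality. Let $F$ be a bounded nondecreasing function of independent variables $\eta_b$ whose density satisfies $|\rho'/\rho|\le\kappa$. Put $g(w)=\langle F(\eta+w)\rangle$ and $I_b=\partial_bg(0)$. Then, for any $v_b\ge0$,
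\begin{equation}
g(v)-g(-v)\le2\,e^{\kappa\sum_bv_b}\sum_bv_bI_b .
\label{shift}
\end{equation}
Indeed, an integration by parts gives
\[
\partial_bg(w)=\int\prod_{c\ne b}\rho(z_c-w_c)\,dz_c\int\rho(z_b-w_b)\,d_bF(z),
\]
where the Stieltjes measure $d_bF$ in the variable $z_b$ is positive. Since $\rho(z-w)\le e^{\kappa|w|}\rho(z)$, we get $\partial_bg(w)\le e^{\kappa\sum_c|w_c|}I_b$. Integration along $w=rv$, $-1\le r\le1$, yields (\ref{shift}).

We now label the individual spin updates by $a,b,\dots$ The outcome of update $a$ can be written as $\sigma_a={\rm sgn}(E_a+\eta_a)$, with independent noises of even density $\rho(\eta)=\Lambda'(\eta/T)/T$. For this density $\kappa=2/T$. Let $J_{ba}$ be the coefficient of $\sigma_a$ in $E_b$. Each outcome is read by at most one update of each spin, and each update reads at most one outcome of each spin. Hence
\begin{equation}
\sum_bJ_{ba}\le J,\qquad\sum_aJ_{ba}\le J .
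\label{sums}
\end{equation}
By induction on the updates, $F$ is nondecreasing in every noise. Let $\Delta_a\ge0$ be the difference between the values of $F$ obtained by forcing $\sigma_a=+1$ and $\sigma_a=-1$, all other noises being kept. Neither $E_a$ nor $\Delta_a$ depends on $\eta_a$, so
\begin{equation}
I_a=\langle\rho(E_a)\Delta_a\rangle,\qquad\chi=\sum_a\mu_aI_a\ge\sum_aI_a .
\end{equation}
The probability of a history is $\prod_a\Lambda(\sigma_aE_a/T)$. Differentiating one factor at a time gives
\[
\partial_\lambda M=\sum_a\big\langle\rho(E_a)\,T\partial_\lambda(E_a/T)\,\Delta_a\big\rangle .
\]
We insert (\ref{hyp}) and separate the updates with $|E_a|\le4J$ from the others. This gives
\begin{equation}
|\partial_\lambda M|\le(A+4BJ)\chi+BW\sum_a\langle\Delta_a\rangle ,
\label{split}
\end{equation}
where $W=\sup_{y\ge4J/T}\,y\Lambda'(y)$.

The last term accounts for the strongly pinned spins. They rarely flip against their field, but a flip may start a large avalanche, so the term is not negligible. To control it, we imitate such a flip by changing the noise of the spins that read it. Fix $a$ and put $v_b=2J_{ba}$. This shift affects only updates later than $a$. Forcing $\sigma_a=+1$ raises the term $J_{ba}\sigma_a$ of $E_b$ by at most $v_b$. By induction, every later outcome of the forced history is therefore at most its value in the unforced history with noise $\eta+v$. In the same way, forcing $\sigma_a=-1$ gives later outcomes at least as large as those for $\eta-v$. Thus
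\[
\Delta_a\le F(\eta+v)-F(\eta-v)+\epsilon_a .
\]
Here $\epsilon_a=2\mu_i/\sum_j\mu_j$ if $a$ is the final update of spin $i$, and $\epsilon_a=0$ otherwise. We average, apply (\ref{shift}) with $\sum_bv_b\le2J$, and sum over $a$ using (\ref{sums}). The result is
\begin{equation}
\sum_a\langle\Delta_a\rangle\le2+4Je^{4J/T}\chi .
\label{pivotal}
\end{equation}
The large factor $e^{4J/T}$ is offset by the small factor $W$. From $\Lambda'(y)\le2e^{-2y}$ we have $W\le1/e$ and
\[
We^{4J/T}\le\sup_{y>0}2ye^{-y}=2/e .
\]
Since $4+8/e<7$ and $2/e<1$, Eqs.\ (\ref{split}) and (\ref{pivotal}) prove (\ref{main}).

Put $C=A+7BJ$, with $A$ and $B$ valid throughout the range of parameters considered, and let $t=\lambda-\lambda_c$ for any reference value $\lambda_c$. Integration of (\ref{main}) along lines of slope $\pm C$ in the $(\lambda,H)$ plane gives
\begin{align}
M(H,t)&\le M(H+C|t|,0)+B|t|,\nonumber\\
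M(H,t)&\ge M(H-C|t|,0)-B|t| .
\label{sandwich}
\end{align}
These inequalities survive the average over disorder and any pointwise limit $N\to\infty$, vanishing sweep rate or $T\to0$, taken jointly or in any order. They therefore apply to the limiting loops, in which true jumps can occur. In particular, they hold for the usual athermal branch with continuously distributed fields, which is obtained with $u_n=0$, at least $N$ steps, and $T\to0$. They also hold for ramps of constant rate with a fixed starting field, if $C|t|$ is rounded up to a whole field step. The reason is that such a ramp reaches any later starting field in a state no lower than the saturated one.

Composition can be treated in a similar way. Let site $k$ be occupied ($n_k=1$) with probability $x$, independently of everything else. Replace $s_k$ by $n_ks_k$ in the local fields and in the numerator of $F$. Suppose that the $h_i$ are independent, with a density such that $|\rho'/\rho|\le\kappa$. \emph{Then, at any $T\ge0$, the disorder averaged branch obeys}
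\begin{equation}
|\partial_xM|\le2Je^{\kappa J}\chi+1 .
\label{comp}
\end{equation}
To see this, write $\partial_xM=\sum_k\langle F_{n_k=1}-F_{n_k=0}\rangle$. Changing $n_k$ alters the contribution of site $k$ to each $E_j$ by at most $v_j=J_{jk}$. Whatever the actual value of $n_k$, both histories of the other spins lie between the actual histories with fields $h-v$ and $h+v$. Hence
\[
|F_{n_k=1}-F_{n_k=0}|\le F(h+v)-F(h-v)+\frac{\mu_k}{\sum_j\mu_j}.
\]
Applying (\ref{shift}) to the variables $h_j$ and summing over $k$ proves (\ref{comp}). At $T=0$ the result includes Gaussian fields. For bounded applied fields, a spin with large enough $|h_i|$ always takes the sign of $h_i$, so the Gaussian tails can be replaced by exponential ones of equal weight without changing $M$. In these cases (\ref{sandwich}) holds with $t=x-x_c$, $C=2Je^{\kappa J}$ and $B=1$.

We turn to the exponents. Suppose that a limiting branch has a critical point at $t=0$, near which
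\begin{equation}
c_1|H-H_c|^{1/\delta}\le|M(H,0)-M_c|\le c_2|H-H_c|^{1/\delta}
\label{crit}
\end{equation}
with $c_1>0$ and $\delta>1$. No scaling hypothesis is needed. Let $H_{coe}(t)$ be the field at which $M(H,t)$ crosses, or jumps over, the value $M_c$. (In the analysis of Ref.\ \cite{Marcos2003}, $M_c=0$.) By (\ref{sandwich}) and (\ref{crit}), $M(H,t)-M_c$ has the sign of $H-H_c$ as soon as $|H-H_c|>C|t|+(B|t|/c_1)^\delta$. Therefore
\begin{equation}
|H_{coe}(t)-H_c|=O(|t|),
\label{nocusp}
\end{equation}
and a cusp with exponent smaller than one is impossible. Next, we apply (\ref{sandwich}) just above and just below $H_{coe}$. Together with (\ref{crit}) and (\ref{nocusp}), it bounds the jump there by $\Delta M=O(|t|^{1/\delta})$. If $\Delta M\sim|t|^\beta$, it follows that
\begin{equation}
\beta\delta\ge1 .
\label{bd}
\end{equation}
Finally, between the fields $H_c\pm2C|t|$ the branch rises by at least $2c_1(C|t|)^{1/\delta}-2B|t|$. If its largest slope on the smooth side of the transition grows as $|t|^{-\gamma}$, then
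\begin{equation}
\gamma\ge1-1/\delta .
\label{gamma}
\end{equation}

The exponents reported for Cu-Al-Mn violate all three statements. The cusp exponent is $0.4$, the value of $\beta\delta$ lies six quoted errors below (\ref{bd}), and the scaling form gives $\gamma=\beta\delta-\beta\simeq0.37$ where (\ref{gamma}) requires about $0.92$. The value of $\beta\delta$ for Co/CoO lies more than twenty quoted errors below the bound. Neither set can be the asymptotic exponents of a model in our class, whatever its dimension.

The bound cannot be improved. \emph{Every pair $\beta>0$, $\delta>1$ with $\beta\delta\ge1$ occurs in a ferromagnet that satisfies (\ref{hyp}).} Take $T=0$, $\mu_i=1$, $J_{ij}=1/N$ and $h_i=-z_i-G_t(z_i)$, with the $z_i$ spread uniformly over $[-1,1]$ and
\begin{equation}
G_t(z)={\rm sgn}(z)|z|^\delta+{\rm sgn}(t)\,|t|^{\beta\delta}\,\psi(z/|t|^\beta).
\end{equation}
Here $\psi$ is smooth, odd and compactly supported, with $\psi'(0)>0$, and is small enough that $\delta|y|^{\delta-1}+\psi'(y)>0$ for all $y$. The derivative $\partial_th_i$ is $O(|t|^{\beta\delta-1})$, and so is bounded. For small $|t|$ the function $z+G_t(z)$ is increasing, and the spins flip in the order of the $z_i$. As $N\to\infty$, $M$ is then the smallest $z$ with $G_t(z)\ge H$. The branch is continuous for $t>0$ and equals ${\rm sgn}(H)|H|^{1/\delta}$ at $t=0$. For $t<0$ we have $G_t'(0)<0$, so it jumps across $M=0$. The jump is proportional to $|t|^\beta$, because $G_t(z)/|t|^{\beta\delta}$ depends only on $z/|t|^\beta$ and on the sign of $t$.

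We now ask which assumption has to be dropped to obtain smaller exponents. One possibility is that the quenched fields are themselves singular at $T_c$. If they depend on $T$ through a parameter $\lambda$ with $|\lambda-\lambda_c|=O(|T-T_c|^a)$ and $a<1$, the same argument gives only $\beta\delta\ge a$. This requires a second transition, such as the N\'eel point of CoO, to coincide with $T_c$, and the small exponent may then be inherited from that transition. The other possibility is that antiferromagnetic moments take part in the dynamics. In equilibrium this does not suffice. The entropy per spin changes by at most $\ln2$, so the Clausius-Clapeyron equation bounds $\Delta M\,|dH_{coe}/dT|$ for couplings of any sign. A cusp exponent $\beta\delta$ must then satisfy $\beta+\beta\delta\ge1$, a standard thermodynamic constraint of the type studied by Griffiths \cite{Griffiths1965}. The reported sum for Cu-Al-Mn is $0.43$.

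On a metastable branch, however, competing couplings do suffice to produce a cusp with a small $\beta$. Consider two species with fractions $f_\alpha$, moments $\mu_\alpha$ and magnetizations $m_\alpha$ ($\alpha=1,2$). Write now $M=f_1\mu_1m_1+f_2\mu_2m_2$, and take the infinite range energy per spin
\[
-\tfrac12J_Ff_1m_1^2+Kf_1f_2m_1m_2-HM ,
\]
with $J_F,K>0$. As usual in mean field theory, the branch follows a local minimum of the free energy until that minimum disappears, and then moves to another one. Define $k=K/(\mu_1\mu_2)$, $P_1=J_F+kf_1\mu_1^2$, $P_2=kf_2\mu_2^2$ and
\[
\phi_\alpha(m)=(T\,{\rm artanh}\,m-P_\alpha m)/\mu_\alpha .
\]
The derivatives of the free energy are $f_\alpha\mu_\alpha(\phi_\alpha+kM-H)$, so its stationary points satisfy
\begin{equation}
\phi_1(m_1)=\phi_2(m_2)=H-kM .
\label{mf}
\end{equation}
Put $w_\alpha=kf_\alpha\mu_\alpha$. Since $\phi_2'+w_2>0$, the Hessian is positive definite exactly when $D=\phi_1'\phi_2'+w_2\phi_1'+w_1\phi_2'>0$. Along the solutions of (\ref{mf}),
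\begin{equation}
dH/dm_1=D/\phi_2',\qquad dH/dm_2=D/\phi_1' .
\label{stab}
\end{equation}

\emph{Suppose that $P_1>P_2$ and $P_1/\mu_1<P_2/\mu_2$. Then there is a point $(H_c,T_c)$ with the following properties. For $T$ slightly above $T_c$ the ascending branch is continuous up to a fixed field larger than $H_c$. For $T$ slightly below $T_c$ it jumps at a field $H_j$, and as $t=(T-T_c)/T_c\to0^-$,}
\begin{equation}
H_j=H_c-c|t|^{1/2}+O(|t|),\qquad\liminf\Delta M>0,
\label{ferri}
\end{equation}
\emph{with $c>0$.} The conditions define an open set of parameters. An example is $\mu_1=2$, $\mu_2=1$, $f_1=1/5$ and $0<J_F<2K/5$.

To prove this, we first locate $T_c$. For $T<P_2$ each $\phi_\alpha$ has a local maximum at $m_\alpha^*=-\tanh y_\alpha$, where $T\cosh^2y_\alpha=P_\alpha$ and $y_1>y_2>0$. Its height $\Phi_\alpha$ satisfies
\[
\Phi_\alpha=\frac{Ty_\alpha}{\mu_\alpha}\left(\frac{\sinh2y_\alpha}{2y_\alpha}-1\right),\qquad\frac{d\Phi_\alpha}{dT}=-\frac{y_\alpha}{\mu_\alpha}.
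\]
The difference $\Gamma=\Phi_1-\Phi_2$ tends to $P_1/\mu_1-P_2/\mu_2<0$ as $T\to0$, and is positive as $T\to P_2$. The bracket increases with $y_\alpha$, so at a zero of $\Gamma$ we have $y_1/\mu_1<y_2/\mu_2$, that is, $\Gamma'>0$. Hence $\Gamma$ has a unique zero $T_c$, and it is simple.

In a small fixed neighborhood of $(m_1^*,m_2^*)$ we use smooth coordinates $U_\alpha$, increasing with $m_\alpha$, such that $\phi_\alpha=\Phi_\alpha-U_\alpha^2$. Equation (\ref{mf}) becomes
\begin{align}
U_1^2-U_2^2&=\Gamma,\nonumber\\
H&=H_0(T)+a_1U_1+a_2U_2+O(|U|^2),
\end{align}
with $H_0$ smooth. We set $H_c=H_0(T_c)$. From $\phi_\alpha''(m_\alpha^*)=-2P_\alpha^2\tanh y_\alpha/(T\mu_\alpha)$ we find
\[
a_1=\Big(1-\frac{J_F}{P_1}\Big)\sqrt{\frac{T}{\mu_1\tanh y_1}},\quad a_2=\sqrt{\frac{T}{\mu_2\tanh y_2}} .
\]
The hypotheses imply $\mu_1>\mu_2$, so $0<a_1<a_2$. The branch coming from $H=-\infty$ has $\phi_1',\phi_2'>0$. It is thus stable, and it enters the neighborhood with $U_1,U_2<0$.

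For $T>T_c$ it continues along $U_1=-(U_2^2+\Gamma)^{1/2}$, where $\phi_1'>0$ and $dH/dU_2\ge a_2-a_1-O(|U|)>0$. By (\ref{stab}) it remains stable across the whole neighborhood. For $T<T_c$ it continues along $U_2=-(U_1^2+|\Gamma|)^{1/2}$, where $\phi_2'>0$ and
\[
\frac{dH}{dU_1}=a_1-\frac{a_2U_1}{(U_1^2+|\Gamma|)^{1/2}}+O(|U|).
\]
This derivative can vanish only for $|U|=O(|\Gamma|^{1/2})$. There the second term varies at a rate of order $|\Gamma|^{-1/2}$ and the remainder at a bounded rate, so there is exactly one zero. The stable branch ends at this maximum of $H$,
\[
H_j=H_0-[(a_2^2-a_1^2)|\Gamma|]^{1/2}+O(|\Gamma|),
\]
which is the first part of (\ref{ferri}).

The other solutions in the neighborhood have $U_2>|U_1|$, and hence $H>H_0$. Just above $H_j$ the system must therefore leave the neighborhood. It remains to show that $M$ changes by a finite amount. Let $M_c$ be its value at $(m_1^*,m_2^*)$ for $T=T_c$. Any solution of (\ref{mf}) at $(H_c,T_c)$ with $M\le M_c$ has $\phi_\alpha\ge\Phi_\alpha$, which forces $m_\alpha\ge m_\alpha^*$ for both species. It must then be the point $(m_1^*,m_2^*)$ itself. By compactness, all solutions outside the neighborhood have $M\ge M_c+{\rm const}$ for $(H,T)$ near $(H_c,T_c)$. This completes the proof.

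The local geometry is the perturbed simple bifurcation of singularity theory \cite{Golubitsky1985}. The spinodal line is tangent to the field axis, because the soft mode raises one species and lowers the other with no net change of moment. In a ferromagnet, (\ref{sandwich}) forbids a finite jump from appearing in this way. The values $\beta=0$ and $1/2$ in (\ref{ferri}) are close to the jump and cusp exponents of Cu-Al-Mn, and the jump field rises towards $T_c$ from below, as it does in the alloy \cite{Marcos2003}. The model is nevertheless not a theory of that material. It has no quenched disorder and no diverging slope above $T_c$, so it does not account for the data collapse on that side. We also stress that our bounds concern asymptotic exponents. The constant $C$ is of the order of the exchange field, which leaves room for small effective exponents over a limited range of $t$. Vector spins are not covered.

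In conclusion, the hysteresis loop of an Ising ferromagnet can move only at a bounded rate when the temperature, the disorder or the composition is changed, under the conditions stated above. This gives the optimal inequality $\beta\delta\ge1$, both at $T=0$ and at finite temperature. Thermal fluctuations and smoothly varying random fields are thereby excluded as the origin of an asymptotic value $\beta\delta\simeq0.4$. Within Ising models, that value must be an effective exponent, reflect a singularity of the quenched environment, or arise from competing couplings on a metastable branch.

\end{document}
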